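\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{formal}{Theorem 1}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}

\newcommand{\eps}{\varepsilon}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Differential privacy from axioms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc, Pires, and Pitassi showed that if a measure of privacy obeys four axioms, then every algorithm it deems private can be replaced by a differentially private one that solves the same statistical tasks with polynomially more samples. We give a short, elementary proof. Its main ingredient is an explicit formula that turns a stable algorithm into a private one in a single step, with no use of perfect generalization, replicability, correlated sampling, or private selection. Stability in turn comes from a single maximum-likelihood attack. The proof also removes a factor of $1/\beta^2$ from the sample bound, where $\beta$ is the failure probability.
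\end{abstract}

\section{Introduction}

Differential privacy asks for a great deal. It protects every record of every dataset, however unlikely that dataset is to arise.

\begin{definition}[Differential privacy, \cite{DMNS06,DKMMN06}]
An algorithm $\mcM:X^n\to Y$ is \emph{$(\eps,\delta)$-DP} if
\[
\Pr[\mcM(S)\in E]\le e^{\eps}\Pr[\mcM(S')\in E]+\delta
\]
whenever $E\subseteq Y$ and $S,S'\in X^n$ agree outside of one coordinate.
\end{definition}

Could a more lenient definition let us solve more problems on i.i.d.\ data? Blanc, Pires, and Pitassi \cite{BPP26} proposed four axioms for a measure of privacy. It should survive preprocessing, forbid reconstruction of the dataset, compose sublinearly, and improve linearly with more data. Their main theorem says that no such measure saves more than a polynomial in sample complexity over DP.

\begin{theorem}[The axioms imply DP, \cite{BPP26}]\label{thm:main}
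Suppose $\mcP$ satisfies Axioms~\ref{ax:pre}--\ref{ax:scale}. Then every $\mcP$-private algorithm on $n$ samples has an equivalent $(\eps,\delta)$-DP algorithm on $\mathrm{poly}(n,1/\eps,\log(1/\delta))$ samples.
\end{theorem}

We reprove the quantitative form of this theorem, with a slightly better bound. The proof consists of three short lemmas, and the most advanced result it quotes is Hoeffding's inequality.

\medskip
\noindent\textbf{Organization of Paper.}
Section~\ref{sec:framework} recalls the axioms. Section~\ref{sec:overview} outlines the proof and compares it with the original, and Section~\ref{sec:related} credits the ideas it draws on. Section~\ref{sec:prelims} collects standard facts, and Section~\ref{sec:proof} contains the formal statement and the entire proof.

\section{The Framework}\label{sec:framework}

This section follows \cite{BPP26}. As there, all domains are finite and no limit is placed on computation.

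\begin{definition}[Statistical tasks and equivalence]
A \emph{statistical task} $\mcT$ assigns a set $\mcT(\mcD)\subseteq Y$ of correct answers to each $\mcD$ in some family of distributions on $X$. An algorithm $\mcM:X^n\to Y$ \emph{solves} it with failure probability $\beta$ if $\Pr_{S\sim\mcD^n}[\mcM(S)\notin\mcT(\mcD)]\le\beta$ throughout the family. An algorithm $\mcM'$ is \emph{$(\beta,\beta')$-equivalent} to $\mcM$ if it solves with failure probability $\beta'$ every task that $\mcM$ solves with failure probability $\beta$.
\end{definition}

\subsection{Privacy measures and the axioms}

A \emph{privacy measure} $\mcP$ assigns a nonnegative number to each algorithm, and $\mcM$ is \emph{$\mcP$-private} when $\mcP(\mcM)\le1$. Below, the exponent $c\in[0,1)$, the polynomial $p$, and the constant $C\ge1$ depend only on $\mcP$. We use $C$ for all the constants that \cite{BPP26} leave inside asymptotic notation.

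\begin{axiom}[Preprocessing]\label{ax:pre}
For every $\mcM:X^n\to Y$, map $\sigma:X\to X$, and permutation $\pi$ of $[n]$, the algorithm
\[
\mcM_{\sigma,\pi}(S):=\mcM\big(\sigma(S_{\pi(1)}),\dots,\sigma(S_{\pi(n)})\big)
\]
satisfies $\mcP(\mcM_{\sigma,\pi})\le\mcP(\mcM)$.
\end{axiom}

Call $\mcM:X^n\to Y$ \emph{blatantly non-private} if the following holds for some distribution $\mcD$ with $\max_x\mcD(x)\le1/(100n^2)$. An adversary who sees $\mcM(S)$, for $S\sim\mcD^n$, can output a tuple in $X^n$ that contains at least $0.9n$ of the entries of $S$ in expectation.

\begin{axiom}[No blatant non-privacy]\label{ax:blatant}
No $\mcP$-private algorithm is blatantly non-private.
\end{axiom}

The \emph{composition} of several algorithms runs them on the same input, with independent coins, and reports all their outputs.

\begin{axiom}[Strong composition]\label{ax:comp}
If $\mcM^1,\dots,\mcM^\ell:X^n\to Y$ all have $\mcP(\mcM^t)\le\gamma$, and $C\gamma\,\ell^c\ln^C(3n\ell)\le1$, then their composition is $\mcP$-private.\footnote{The logarithmic factor in \cite{BPP26} involves only $n$. Letting it involve $\ell$ can only weaken the axiom.}
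\end{axiom}

\begin{axiom}[Linear scalability]\label{ax:scale}
For every $\mcP$-private $\mcM:X^n\to Y$, every $\beta>0$, and every positive integer $s\ge p(n,1/\beta)$, some $\mcA:X^{sn}\to Y$ is $(\beta,C\beta)$-equivalent to $\mcM$ and has $\mcP(\mcA)\le C/s$.
\end{axiom}

\section{Technical Overview}\label{sec:overview}

Like \cite{BPP26}, we first make the algorithm stable and then make it private. Inside a total variation distance, $\mcA(S)$ denotes the output distribution of $\mcA$ on the fixed input $S$.

\begin{definition}[Stability]
An algorithm $\mcA:X^m\to Y$ is \emph{stable} if for every distribution $\mcD$ on $X$ there is a distribution $Q$ on $Y$ with
\[
\E_{S\sim\mcD^m}\big[\dtv(\mcA(S),Q)\big]\le0.1.
\]
\end{definition}

Up to a factor of two in the constant, this is the TV-indistinguishability of \cite{KKMV23}, called TV-stability in \cite{BPP26}.

\subsection{From the axioms to stability}

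The goal is to show that $O(m\log m)$ preprocessed copies of an unstable algorithm on $m$ samples reveal their input. The original proof does this for instability under a uniform distribution. It permutes the domain at random, analyzes the result with a non-Markovian random walk on sets, and invokes a hypothesis selection theorem. A further reduction handles other distributions.

We attack the offending distribution $\mcD$ directly, by relabeling every point of the domain with an independent draw from $\mcD$. Two datasets that differ in $d$ points then become an i.i.d.\ sample and a copy of it with $d$ coordinates redrawn. Redrawing a coordinate twice is harmless, so no special walk is needed. The adversary outputs the most likely dataset, and a union bound shows that this works.

On small domains Axiom~\ref{ax:blatant} is vacuous, so a separate argument is required. The original proof learns $\mcD$ to accuracy about $\beta/n$ and simulates a sample from the estimate. We subsample the real data. This introduces no error, which is why the factor $1/\beta^2$ disappears.

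\subsection{From stability to DP}

The larger saving is in this step. The original proof uses results of \cite{BGH23} to pass from stability to perfect generalization and then, by correlated sampling, to replicability. It then combines private selection with a Laplace test, repeats over many random seeds, and analyzes three kinds of seed.

We write down the private algorithm's output distribution instead. Split the data into $2k$ blocks, and let $P_1,\dots,P_{2k}$ be the output distributions of the stable algorithm on these blocks. Consider the pointwise median
\[
y\ \mapsto\ \max_{|I|=k}\ \min_{i\in I}P_i(y).
\]
It is at most twice the pointwise mean, so it puts little mass on wrong answers. By stability, its total mass is likely to be at least a constant. Sampling in proportion to it is therefore accurate.

This is not yet private, since the best set $I$ may contain the block that changed. So we also allow smaller sets, at a discount of roughly $e^{-\eps/3}$ per missing block. The changed block can now be dropped from $I$ at little cost, and privacy follows.

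\section{Discussion and Related Work}\label{sec:related}

\noindent\textbf{Scope and efficiency.}
We reprove only the main theorem of \cite{BPP26}. That paper separately shows that DP satisfies the axioms and that no axiom can be dropped. Our algorithm uses the exact output probabilities of the stable algorithm and, like theirs, need not be computationally efficient.

\medskip
\noindent\textbf{What is taken from the original proof.}
The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in \cite{BPP26}, and we keep its plan. Scaling up, symmetrizing, composing random preprocessings that are later fixed by averaging, using the triangle inequality along a path of datasets, and splitting on $|X|$ are all their ideas. Relabeling by draws from $\mcD$ also appears there, in the reduction to uniform distributions. Our observation is that this relabeling can serve as the attack itself. The Bhattacharyya bound that we use to analyze the attack is classical in coding theory \cite{Gal68}.

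\medskip
\noindent\textbf{Related Work.}
That stability can be converted to privacy is known \cite{GKM21,BGH23,KKMV23,BPP26}. Closest to our conversion is the Hot PATE method of Cohen et al.\ \cite{CCL23}, which privately aggregates a list of distributions. Parts (a) and (b) of Claim~\ref{claim:weights} are analogues of their ``relevance'' and ``transfer'' properties. These works, like the recent aggregator of \cite{AAB26}, use shared randomness to make outputs coincide and then run a private selection or histogram algorithm.

We have not seen formula~\eqref{eq:w} before, but its parts have precedents. Aggregating over blocks and taking an exponentially discounted maximum both come from Nissim, Raskhodnikova, and Smith \cite{NRS07}. Vyas, Kakade, and Barak \cite{VKB23} sample from the normalized pointwise minimum of two distributions to obtain a copyright guarantee. Our discounts obey the recurrence that arises in private partition selection \cite{DVGM22}, and we handle the normalizing constant as in the exponential mechanism \cite{MT07}.

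\section{Preliminaries}\label{sec:prelims}

For $w:Y\to\mathbb{R}$ and $E\subseteq Y$, write $w(E)=\sum_{y\in E}w(y)$. The total variation distance is
\[
\dtv(P,Q)=\tfrac12\sum_y|P(y)-Q(y)|=\sum_y\big(Q(y)-P(y)\big)_+ .
\]
It is a metric, and it does not increase when the same randomized map is applied to both arguments.

\begin{fact}[Bhattacharyya coefficient]\label{fact:bc}
For distributions $P,Q$, we have $\sum_y\sqrt{P(y)Q(y)}\le1-\frac12\dtv(P,Q)^2$.
\end{fact}
\begin{proof}
Call the sum $B$. By Cauchy--Schwarz, $B\le1$ and
\[
4\dtv(P,Q)^2\le\|\sqrt P-\sqrt Q\|_2^2\cdot\|\sqrt P+\sqrt Q\|_2^2=(2-2B)(2+2B)\le8(1-B).\qedhere
\]
\end{proof}

\begin{fact}[Hoeffding's inequality, \cite{Hoe63}]\label{fact:hoeffding}
The average of $N$ independent $[0,1]$-valued random variables exceeds its mean by at least $t>0$ with probability at most $e^{-2Nt^2}$.
\end{fact}

The \emph{symmetrization} $\widetilde\mcA$ of $\mcA$ shuffles its input uniformly and then runs $\mcA$. Shuffling does not change the law of an i.i.d.\ sample, so the two algorithms have the same failure probability on every task.

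\section{Proof of Theorem~\ref{thm:main}: The axioms imply DP}\label{sec:proof}

\begin{formal}[The axioms imply DP, formal version]
Let $\mcP$ satisfy Axioms~\ref{ax:pre}--\ref{ax:scale} and let $\mcM:X^n\to Y$ be $\mcP$-private. For all $\eps\in(0,1]$ and $\delta,\beta\in(0,1/2]$, there is an $(\eps,\delta)$-DP algorithm that is $(\beta,O(\beta))$-equivalent to $\mcM$ and uses
\[
\tilde O(r^2n^2)\cdot\frac{\log(1/(\beta\delta))}{\eps}\ \text{ samples,}\qquad\text{where } r=\max\Big(n\cdot p(n,1/\beta),\ n^{\frac1{1-c}}\Big).
\]
Once $|X|$ exceeds a threshold of size $\tilde O(r^2)$, the factor $\tilde O(r^2n^2)$ improves to $\tilde O(r)$.
\end{formal}

The bound in \cite{BPP26} is $\tilde O\big(r^2n^2\log(1/\delta)/(\beta^2\eps)\big)$. It follows from ours, since surplus samples can be ignored. As usual, larger $\eps$ or $\delta$ are served by the algorithm for $\eps=1$ or $\delta=1/2$, and for $\beta>1/2$ the equivalence is trivial.

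The proof rests on three lemmas, none of which mentions $\mcP$. Set
\[
\ell(m):=\big\lceil80000\,(m+1)\ln(100m^2)\big\rceil .
\]

\begin{lemma}[Unstable algorithms reveal their input]\label{lem:attack}
Let $\mcA:X^m\to Y$, where $|X|\ge100m^2$. If $\widetilde\mcA$ is not stable, then some composition of $\ell(m)$ algorithms of the form $\mcA_{\sigma,\pi}$ is blatantly non-private.
\end{lemma}

\begin{lemma}[Subsampling gives stability]\label{lem:small}
For every $\mcM:X^n\to Y$, there is a stable algorithm on $30n^2|X|$ samples that is $(\beta,\beta)$-equivalent to $\mcM$ for all $\beta$.
\end{lemma}

\begin{lemma}[Stability gives DP]\label{lem:dp}
Let $\mcA:X^m\to Y$ be stable, let $\eps,\delta\in(0,1]$, and let $\beta>0$. There is an $(\eps,\delta)$-DP algorithm on $2km$ samples that is $(\beta,16\beta)$-equivalent to $\mcA$, where
\[
k:=\Big\lceil\frac3\eps\ln\Big(1+\frac1{\beta\delta}\Big)\Big\rceil .
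\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s\ge p(n,1/\beta)$ be the least positive integer for which $m:=sn$ satisfies
\begin{equation}\label{eq:s}
C\cdot\frac Cs\cdot\ell(m)^c\,\ln^C\big(3m\,\ell(m)\big)\le1 .
\end{equation}
The left side is $O\big(n^cs^{c-1}\ln^{C+1}(3sn)\big)$. Since $c<1$, the inequality holds for all $s$ above a threshold of size $\tilde O(n^{c/(1-c)})$. Hence $m=\tilde O(r)$.

Suppose $|X|\ge100m^2$. Axiom~\ref{ax:scale} gives $\mcA:X^m\to Y$ that is $(\beta,C\beta)$-equivalent to $\mcM$ and has $\mcP(\mcA)\le C/s$. By Axioms~\ref{ax:pre} and~\ref{ax:comp} and \eqref{eq:s}, every composition of $\ell(m)$ algorithms $\mcA_{\sigma,\pi}$ is $\mcP$-private. By Axiom~\ref{ax:blatant}, none of these compositions is blatantly non-private. So $\widetilde\mcA$ is stable, by Lemma~\ref{lem:attack}.

If instead $|X|<100m^2$, Lemma~\ref{lem:small} gives a stable algorithm on at most $3000n^2m^2$ samples.

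In both cases the stable algorithm is $(\beta,C\beta)$-equivalent to $\mcM$. Apply Lemma~\ref{lem:dp} to it, with $C\beta$ in place of $\beta$. The result is $(\eps,\delta)$-DP and $(\beta,16C\beta)$-equivalent to $\mcM$, and the sample size grows by a factor of $O(\log(1/(\beta\delta))/\eps)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:attack}: Unstable algorithms reveal their input}

Let $\mcD$ be a distribution on which $\widetilde\mcA$ fails to be stable. Write $P_Z$ for the output distribution of $\widetilde\mcA$ on $Z\in X^m$. It does not depend on the order of $Z$.

\medskip
\noindent\textbf{Redrawing a twentieth of the sample is noticeable.}
Draw $Z\sim\mcD^m$, obtain $Z'$ by redrawing a fixed set of $d$ coordinates independently from $\mcD$, and put
\[
f(d):=\E\big[\dtv(P_Z,P_{Z'})\big].
\]
By symmetry, the choice of coordinates is irrelevant. When $d=m$, the two samples are independent. Instability, applied with $Q=P_{Z'}$ for each value of $Z'$, then gives $f(m)>0.1$.

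If $d\ge m/20$, cover $[m]$ by $20$ sets of size $d$, with overlaps allowed. Starting from $Z\sim\mcD^m$, redraw these sets one after another. Every intermediate sample has law $\mcD^m$, and the last is independent of the first. The triangle inequality gives $f(m)\le20f(d)$, so
\begin{equation}\label{eq:f}
f(d)>1/200\qquad\text{whenever } m/20\le d\le m .
\end{equation}

\noindent\textbf{The adversary.}
Fix $U\subseteq X$ of size $100m^2$ and let $\ell=\ell(m)$. Independently for each $t\in[\ell]$, draw a uniform permutation $\pi_t$ of $[m]$ and, independently of it, a map $\sigma_t:X\to X$ whose values are i.i.d.\ from $\mcD$. On input $S$, the composition outputs $y_t\sim\mcA_{\sigma_t,\pi_t}(S)$ for $t\in[\ell]$. Thus, for fixed $S$, the pairs $(\sigma_t,y_t)$ are i.i.d., and $y_t$ has law $P_{\sigma_t(S)}$ given $\sigma_t$. Among the tuples $T\in U^m$ with distinct entries, the adversary returns one that maximizes
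\[
L(T):=\prod_{t=1}^{\ell}P_{\sigma_t(T)}(y_t).
\]

\noindent\textbf{The adversary succeeds.}
Fix $S,T\in U^m$, each with distinct entries, such that $T$ misses exactly $d\ge m/20$ entries of $S$. Reorder $T$ so that the shared entries occupy the same positions as in $S$, which does not affect $L(T)$. Then $(\sigma_t(S),\sigma_t(T))$ has the law of the pair $(Z,Z')$ that defines $f(d)$. Also, $L(S)>0$ with probability one. By Markov's inequality and independence,
\[
\Pr[L(T)\ge L(S)]\le\E\sqrt{\frac{L(T)}{L(S)}}
=\Big(\E\sum_y\sqrt{P_Z(y)P_{Z'}(y)}\Big)^{\ell}.
\]
By Fact~\ref{fact:bc}, Jensen's inequality, and \eqref{eq:f}, this is at most
\[
\big(1-f(d)^2/2\big)^\ell\le e^{-\ell/80000}\le|U|^{-(m+1)}.
\]
There are at most $|U|^m$ tuples $T$. So, except with probability $1/|U|\le0.01$, the adversary recovers at least $0.95m$ entries of $S$.

Now draw $S$ uniformly from $U^m$, independently of all $\sigma_t,\pi_t$. Its entries are distinct except with probability at most $\binom m2/|U|\le0.01$. The expected number of entries recovered is therefore at least $0.99^2\cdot0.95m>0.9m$. Some fixed choice of $(\sigma_t,\pi_t)_{t\in[\ell]}$ does at least as well as this average. Since the uniform distribution on $U$ gives each point mass at most $1/(100m^2)$, the composition for that choice is blatantly non-private. \qed

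\subsection{Proof of Lemma~\ref{lem:small}: Subsampling gives stability}

Arrange the input in $n$ rows of length $b:=30n|X|$. Pick a uniform entry from each row, independently, and run $\mcM$ on the $n$ picks. If the input is i.i.d.\ from $\mcD$, the picks have law $\mcD^n$, which proves equivalence.

Given the input, the picks have law $R=R_1\times\dots\times R_n$, where $R_i$ is the empirical distribution of row $i$. The $R_i$ are independent, and $\E[R_i(x)^2]\le\mcD(x)^2+\mcD(x)/b$ by the formula for the variance of a binomial. With sums restricted to the supports of $\mcD^n$ and $\mcD$, Cauchy--Schwarz gives
\begin{align*}
4\,\E\big[\dtv(R,\mcD^n)^2\big]
&\le\E\sum_z\frac{(R(z)-\mcD^n(z))^2}{\mcD^n(z)}
=\prod_{i=1}^n\Big(\sum_x\frac{\E[R_i(x)^2]}{\mcD(x)}\Big)-1\\
&\le\big(1+|X|/b\big)^n-1\le e^{1/30}-1<0.04 .
\end{align*}
Hence $\E[\dtv(R,\mcD^n)]\le0.1$. Applying $\mcM$ cannot increase the distance, so the algorithm is stable, with $Q$ the law of $\mcM(Z)$ for $Z\sim\mcD^n$. \qed

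\subsection{Proof of Lemma~\ref{lem:dp}: Stability gives DP}

Let $\eta:=\eps/3$ and define the discounts $a_j:=(e^{\eta j}-1)/(e^{\eta k}-1)$ for $0\le j\le k$. They satisfy
\begin{equation}\label{eq:a}
a_k=1,\qquad a_j=e^\eta a_{j-1}+a_1,\qquad a_j\le j/k,\qquad a_1\le(e^\eta-1)\beta\delta .
\end{equation}
The first two are identities, the third holds by convexity, and the fourth by the choice of $k$. The private algorithm is the following.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\begin{enumerate}
\item Split the input into $2k$ consecutive blocks of size $m$. Let $P_i$ be the output distribution of $\mcA$ on block $i$.
\item For each $y\in Y$, set
\begin{equation}\label{eq:w}
w(y):=\max_{I\subseteq[2k],\ 1\le|I|\le k}\ a_{|I|}\cdot\min_{i\in I}P_i(y).
\end{equation}
\item Output $y$ with probability proportional to $v(y):=w(y)+\beta/|Y|$.
\end{enumerate}
\end{minipage}}
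\end{center}

\begin{claim}[Properties of the weights]\label{claim:weights}
For arbitrary distributions $P_1,\dots,P_{2k}$ on $Y$:
\begin{itemize}
\item[(a)] $w(y)\le\frac1k\sum_{i=1}^{2k}P_i(y)$ for every $y$.
\item[(b)] $w(Y)\ge1-\frac1k\sum_{i=1}^{2k}\dtv(P_i,Q)$ for every distribution $Q$.
\item[(c)] If $w'$ is computed after replacing one distribution $P_h$ by any other, then $w(y)\le e^\eta w'(y)+a_1P_h(y)$ for every $y$.
\end{itemize}
\end{claim}

\begin{proof}
(a) Since $a_{|I|}\le|I|/k$, each term in \eqref{eq:w} is at most $\frac1k\sum_{i\in I}P_i(y)$.

(b) Fix $y$ and let $I$ index the $k$ largest values $P_i(y)$. As $a_k=1$, we have $w(y)\ge P_i(y)$ for each of the $k$ indices $i\notin I$. Therefore
\[
Q(y)-w(y)\le\frac1k\sum_{i\notin I}\big(Q(y)-P_i(y)\big)\le\frac1k\sum_{i=1}^{2k}\big(Q(y)-P_i(y)\big)_+ .
\]
Now sum over $y$.

(c) Let $I$ attain the maximum in \eqref{eq:w}. If $h\notin I$, then $w(y)\le w'(y)$. If $I=\{h\}$, then $w(y)=a_1P_h(y)$. Otherwise $I\setminus\{h\}$ is a candidate in the maximum defining $w'(y)$, so
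\[
w(y)=\big(e^\eta a_{|I|-1}+a_1\big)\min_{i\in I}P_i(y)\le e^\eta w'(y)+a_1P_h(y).\qedhere
\]
\end{proof}

\noindent\textbf{Privacy.}
Let $v,v'$ come from inputs that differ in one coordinate, and hence in one block. Summing (c) over any $E\subseteq Y$ and adding $\beta|E|/|Y|$ gives $v(E)\le e^\eta v'(E)+a_1$. The same holds with $v$ and $v'$ exchanged. Since $v(Y)\ge\beta$, \eqref{eq:a} gives $a_1\le(e^\eta-1)\,\delta\,v(Y)$. Therefore
\[
v'(Y)\le e^\eta v(Y)+a_1\le(2e^\eta-1)\,v(Y)\le e^{2\eta}v(Y),
\]
and, as $e^\eta-1\le1$,
\[
\frac{v(E)}{v(Y)}\le\frac{e^\eta v'(E)+a_1}{v(Y)}\le e^{3\eta}\,\frac{v'(E)}{v'(Y)}+\delta .
\]
Since $3\eta=\eps$, the algorithm is $(\eps,\delta)$-DP.

\medskip
\noindent\textbf{Equivalence.}
Suppose $\mcA$ solves $\mcT$ with failure probability $\beta$. Draw the input i.i.d.\ from a distribution $\mcD$ in the task's family, and let $F:=Y\setminus\mcT(\mcD)$ be the set of wrong answers. Then $\E[P_i(F)]\le\beta$ for every $i$, so (a) gives $\E[v(F)]\le2\beta+\beta=3\beta$.

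Let $Q$ be the distribution that stability provides for $\mcD$. The $2k$ variables $\dtv(P_i,Q)$ are independent, lie in $[0,1]$, and have mean at most $0.1$. By Fact~\ref{fact:hoeffding}, their average exceeds $0.4$ with probability at most $e^{-0.36k}$, which is at most $\beta$ because $k\ge3\ln(1/\beta)$. Whenever the average is at most $0.4$, (b) gives $v(Y)\ge1-0.8=1/5$. The failure probability is thus
\[
\E\left[\frac{v(F)}{v(Y)}\right]\le\beta+5\,\E[v(F)]\le16\beta .
\]
This proves Lemma~\ref{lem:dp} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
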